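\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Irr}{\mathcal I}
\newcommand{\Pot}{\mathcal L}
\numberwithin{equation}{section}

\begin{document}
\title[Zeros and Factors of Integer Chebyshev Polynomials]{Distribution of Zeros and Irreducible Factors of Integer Chebyshev Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer Chebyshev polynomial is a nonzero polynomial with integer coefficients and degree at most $n$ whose supremum norm on a given interval is as small as possible. We prove that on every interval of length less than $4$ the zeros of these polynomials have a limiting distribution, and that each irreducible factor occurs with a limiting frequency. In both cases the error is $O((\log n/n)^{1/4})$. All asymptotically optimal sequences of integer polynomials share the same limit. We also prove that the least norm exceeds the $n$-th power of the integer Chebyshev constant by a factor of at most $O(n^3)$.
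\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Overview}
Throughout, $K=[a,b]$ is an interval of length $\ell\in(0,4)$, and $\|T\|=\max_K|T|$. Let
\[
\tau_n:=\min\left\{\|T\|:\ 0\neq T\in\Z[x],\ \deg T\leq n\right\}.
\]
A minimizer is called an \emph{integer Chebyshev polynomial}. It need not be unique, and $P_n$ will denote an arbitrary one. Since $\tau_{n+k}\leq\tau_n\tau_k$, the \emph{integer Chebyshev constant}
\begin{equation}\label{t}
t:=\lim_{n\to\infty}\tau_n^{1/n}=\inf_{n\geq1}\tau_n^{1/n}
\end{equation}
exists. The classical bounds are $\ell/4\leq t\leq\sqrt{\ell/4}<1$, the upper one being due to Hilbert \cite{Hi}. On intervals of length at least $4$ the problem is trivial, because the constant polynomial $1$ is optimal.

Let $\Irr$ be the set of nonconstant irreducible elements of $\Z[x]$ with positive leading coefficient. For a nonconstant $T\in\Z[x]$ let $\nu_T$ be the measure that counts its complex zeros with multiplicity, and let $k_Q(T)$ be the exponent of $Q\in\Irr$ in its factorization. We normalize by the degree,
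\[
u_T:=\frac{\log|T|}{\deg T},\qquad \mu_T:=\frac{\nu_T}{\deg T},\qquad c_Q(T):=\frac{k_Q(T)}{\deg T},
\]
and call $\mu_T$ the \emph{zero distribution} of $T$ and $c_Q(T)$ the \emph{frequency} of $Q$ in $T$. The distance of $T$ from optimality is measured by its \emph{excess}
\[
\eps(T):=\max_K u_T-\log t\ \geq 0 .
\]

{\footnotesize As an example take $K=[0,1]$, where $0.4222<t<0.4227$. The polynomial $x(x-1)$ has norm $1/4$, so its excess is $\log(1/(2t))\approx0.17$. The polynomial $T=x^2(x-1)^2(2x-1)$ has norm $5^{-5/2}$ and excess $\log(1/(\sqrt5\,t))\approx0.057$. Its factors $x$, $x-1$ and $2x-1$ have frequencies $2/5$, $2/5$ and $1/5$, and $\mu_T$ puts these masses at $0$, $1$ and $1/2$. Passing to a power of $T$ changes none of these quantities. Further factors are needed to bring the excess closer to zero.\par}

Our main result, Theorem \ref{limit}, says that $\mu_T$ and all the frequencies $c_Q(T)$ converge as $\eps(T)\to0$, and that the limits depend only on $K$. Theorem \ref{norms} shows that $\eps(P_n)=O(\log n/n)$, which turns this into a rate of convergence for the integer Chebyshev polynomials.

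\subsection{Motivation}

\subsubsection{The Structure of Small Integer Polynomials}
The problem goes back to Hilbert \cite{Hi} and Fekete \cite{Fe}. Gelfond and Schnirelman connected the case $K=[0,1]$ with the distribution of primes; see Montgomery \cite[Chapter 10]{Mo}. The value of $t$ is not known for any interval of length less than $4$, and much of the literature studies the factors and zeros of $P_n$ instead.

Aparicio \cite{Ap} showed that on $[0,1]$ the factors $x(1-x)$, $2x-1$ and $5x^2-5x+1$ occur with multiplicities at least proportional to $n$. Borwein and Erd\'elyi \cite{BE} and Flammang, Rhin and Smyth \cite{FRS} improved and extended these lower bounds. Habsieger and Salvy \cite{HS} found that $P_n$ can have non-real zeros. The closest earlier work is that of Pritsker \cite{P05}. He proved that infinitely many distinct factors occur as $n\to\infty$, and that the zeros accumulate on a set of positive capacity. He also obtained two-sided bounds on frequencies, which confine the subsequential limits of the frequency of $x(1-x)$ to $[0.31,0.34]$.

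These results leave open whether the frequencies converge, and whether the zeros have a limiting distribution at all. To our knowledge neither question had been settled for any interval. We answer both for every interval.

\subsubsection{Algebraic Numbers of Small Height}
Integer polynomials that are small on a set of capacity one, and whose factors have low multiplicity, have equidistributed zeros; see Pritsker \cite{P11}. Smith \cite{Sm} characterized the limiting distributions of conjugate algebraic integers in suitable subsets of the line. Qu and Yang \cite{QY} recently identified $-\log t$ with the essential minimum of a height, and proved Montgomery's conjecture that on $[0,1]$ the number $1/t$ is the least growth rate of the leading coefficients of irreducible polynomials with all their zeros in the interval. The polynomials $P_n$ are of a different kind. They live on a set of capacity less than one and have factors of very high multiplicity.

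\subsection{Numerical Computation}
Upper bounds on $t$ are obtained by choosing a library of irreducible polynomials and optimizing their frequencies by linear programming. The best bounds for $[0,1]$ are
\[
0.4222286\leq t\leq0.4226847,
\]
due to Niedbala Giraudin \cite{NG}, whose upper bound comes from a polynomial of degree $2\cdot10^{10}$. Burgos Gil, Menares, Qu and Sombra \cite{BMQS} used linear programming duality to prove that essential minima of this type are computable. We know of no earlier bound on the speed of convergence in \eqref{t}. Theorem \ref{norms} gives one:
\[
\left(\frac{\ell\,\tau_n}{45n^3}\right)^{1/n}\leq t\leq\tau_n^{1/n}.
\]
Thus the solution of a single finite problem determines $t$ up to an explicit error $O(\log n/n)$. At the degrees where $\tau_n$ is currently known, this is weaker than \cite{NG}. Theorem \ref{limit} shows that the frequencies found by linear programming must stabilize as the upper bounds approach $t$, whichever libraries are used.

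\subsection{Summary of the Main Results}
Let
\[
d\omega(x)=\frac{dx}{\pi\sqrt{(x-a)(b-x)}}
\]
be the arcsine distribution on $K$. We prove the following.
\begin{enumerate}
\item Theorem \ref{norms} states that $t^n\leq\tau_n\leq45\,\ell^{-1}n^3\,t^n$ for all $n\geq1$.
\item Theorem \ref{stability} is a stability estimate. Any two integer polynomials of excess at most $\eps$ have the same zero distribution and the same frequencies, up to an error $O(\eps^{1/4})$.
\item Theorem \ref{limit} establishes the existence of the limiting frequencies $c_Q$ and of the limiting zero distribution $\mu_*$. It also shows that
\[
\mu_*=\sum_{Q\in\Irr}c_Q\,\nu_Q+\rho_*,\qquad 0\leq\rho_*\leq\omega .
\]
So the part of the limit that is not due to fixed factors is absolutely continuous and lies on $K$.
\item Corollary \ref{chebyshev} applies this to $P_n$. In particular, for every $Q\in\Irr$,
\[
k_Q(P_n)=c_Q\,n+O\left(n^{3/4}(\log n)^{1/4}\right).
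\]
\end{enumerate}
We do not determine $t$ or the numbers $c_Q$. Nor do we decide whether $\rho_*\neq0$, or whether infinitely many $c_Q$ are positive. The exponents $3$ and $1/4$ are not claimed to be optimal.

\subsection{The Main Ideas}\label{ideas}
Let $\Pot$ be the class of functions
\[
u(z)=\int\log|z-y|\,d\nu_u(y)+h(u),
\]
where $\nu_u$ is a finite positive measure of compact support in $\C$ and $h(u)\in\R$. We write $\deg u=\nu_u(\C)$. Circular means are denoted by
\[
u^r(z):=\frac1{2\pi}\int_{-\pi}^{\pi}u(z+re^{i\vartheta})\,d\vartheta,
\]
and $\D(z,r)$ is the open disc of radius $r$ around $z$. The Green function of $K$,
\[
g(z)=\int\log|z-y|\,d\omega(y)-\log(\ell/4),
\]
belongs to $\Pot$ and vanishes on $K$. For $u,v\in\Pot$ put
\begin{equation}\label{pairing}
\langle u,v\rangle:=\int u\,d\nu_v+h(v)\deg u\ \in[-\infty,\infty).
\end{equation}
This is Arakelov's intersection pairing on the projective line over $\Z$, written in elementary terms. For coprime $Q,Q'\in\Z[x]$ it gives
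\begin{equation}\label{resultant}
\langle\log|Q|,\log|Q'|\rangle=\log|\Res(Q,Q')|\geq0 .
\end{equation}

The limits of the functions $u_T$ form a convex set, on which we minimize the convex functional $\max_Ku$. All nearly optimal polynomials have the same asymptotics if the minimizer is unique. Here is an informal argument for uniqueness. Given two minimizers, remove their common factors $N$ and write them as $N+F_1$ and $N+F_2$. Let $m$ be the largest potential of the same degree as $F_1$ and $F_2$ for which $N+m\leq\log t$ on $K$. Then
\[
0\leq\langle F_1,F_2\rangle\leq\langle F_1,m\rangle\leq\langle m,m\rangle\leq0 .
\]
The first inequality comes from \eqref{resultant}, and the next two from $F_i\leq m$. The last one holds because Minkowski's theorem would otherwise produce a polynomial that beats $t$. It follows that $w=m-F_1$ vanishes on the support of $\nu_m$.

Now look at an edge of this support. Off the support, $w$ is nonnegative and superharmonic. Unless it vanishes identically, its mean over a circle of radius $r$ around the edge is therefore at least of order $\sqrt r$. But $\nu_m$ has bounded density there, so the mean is $O(r)$. Hence $F_1=m$, and likewise $F_2=m$. In Section \ref{sec stability} we make this argument quantitative, which lets us work with actual polynomials throughout.

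Several ingredients are known. Separating a fixed part from a moving part is modelled on the Zariski decomposition; see Moriwaki \cite{Mw} for its arithmetic version. Lemma \ref{minkowski} is a finite-degree form of the weighted Hilbert--Fekete inequality of Amoroso \cite{Am} and Pritsker \cite{P05}. Smearing zeros over small circles is a standard device in quantitative equidistribution \cite{FRL,P11}. Lemma \ref{forced} is of the type found in \cite{Ap,BE,FRS}. The new steps are the edge estimate of Lemma \ref{edge}, its use to compare two polynomials, and the treatment of fractional exponents in Theorem \ref{norms}.

\subsection{The Main Difficulties}
The usual route to equidistribution goes through the discriminant, which vanishes for $P_n$. We use resultants between two different polynomials instead.

For the norms, the difficulty is that a good polynomial of huge degree may have very many factors of tiny frequency. Rounding its exponents down to reach degree $n$ could discard most of these factors. We collect all the fractional parts into one weight and realize that weight by a single new polynomial.

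Finally, the functional $\max_Ku$ is not strictly convex, so uniqueness has to come from the geometry of the interval.

{\footnotesize Indeed, uniqueness fails for the disc $E=\{|z-1/2|\leq1/4\}$. Put $y=2x-1$, so that $E=\{|y|\leq1/2\}$. If $T=y^kR$ has degree at most $n$ and $R(1/2)\neq0$, then $|R(1/2)|\geq2^{k-n}$, whence $\max_E|T|\geq2^{-n}$. So $y^n$ is optimal. On the other hand, $2^nx^{n-j}y^j=(1+y)^{n-j}(2y)^j$. Starting from $x^n$ and adding integer multiples of $x^{n-j}y^j$ for $j=1,\dots,n$ in turn, we obtain $T\in\Z[x]$ with $2^nT=1+\sum_{j=1}^nb_jy^j$ and $|b_j|\leq2^{j-1}$. Then $\max_E|T|\leq(1+n/2)2^{-n}$, so these polynomials are asymptotically optimal too. Yet they are not divisible by $y$, and by Jensen's formula they have only $O(\log n)$ zeros with $|y|\leq1/4$.\par}

\section{Convergence of Norms}

\begin{theorem}\label{norms}
For all $n\geq1$,
\[
t^n\leq\tau_n\leq\frac{45\,n^3}{\ell}\,t^n .
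\]
Consequently $\deg P_n=n-O(\log n)$ and $\eps(P_n)=O(\log n/n)$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{t}. For $n=1$ the upper bound follows from $\tau_1\leq1$ and $t\geq\ell/4$. Let $n\geq2$ and let $T\in\Z[x]$ be nonconstant. We will show that
\begin{equation}\label{root}
\tau_n\leq\frac{45\,n^3}{\ell}\,e^{n\eps(T)}\,t^n .
\end{equation}
This suffices, because $\eps(T)$ can be made arbitrarily small.

Write $nc_Q(T)=e_Q+f_Q$ with $e_Q\in\Z$ and $0\leq f_Q<1$, and put
\[
A:=\prod_QQ^{e_Q},\qquad R:=\sum_Qf_Q\log|Q| .
\]
The content of $T$ is at least $1$, so $\log|A|+R\leq nu_T$. The number $D:=\deg R=n-\deg A$ is an integer. If $D=0$, then $R=0$ and $A$ witnesses \eqref{root}. Assume that $D\geq1$, and let $r:=\ell/(2n^2)<1$.

Let $Q\in\Irr$ have leading coefficient $a_Q$. Its discriminant is a nonzero integer, so Lemma \ref{basic} d) gives
\begin{align*}
\left\langle(\log|Q|)^r,(\log|Q|)^r\right\rangle&\geq\log|\disc Q|+2\log a_Q+\deg Q\log r\\
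&\geq\deg Q\log r .
\end{align*}
For distinct $Q,Q'\in\Irr$ the corresponding pairing is nonnegative, by \eqref{resultant} and Lemma \ref{basic} b). Since $f_Q^2\leq f_Q$ and $\log r<0$, we find
\[
\langle R^r,R^r\rangle\geq\sum_Qf_Q^2\deg Q\,\log r\geq D\log r .
\]
Lemma \ref{minkowski}, applied to $v=R^r$, now yields a nonzero $B\in\Z[x]$ of degree at most $D$ such that
\[
\log|B|\leq(R^r)^r+\log\frac{2n+2}{r}\qquad\text{on }K .
\]
As $\log|A|\leq((\log|A|)^r)^r$, it follows that
\[
\log|AB|\leq n\,(u_T^r)^r+\log\frac{2n+2}{r}\qquad\text{on }K .
\]
At a point of $K$, the function $(u_T^r)^r$ is an average of values of $u_T$ at distance at most $2r$ from $K$. By Lemma \ref{basic} e) it is at most
\[
\log t+\eps(T)+2\sqrt{2r/\ell}=\log t+\eps(T)+2/n .
\]
Therefore $\|AB\|\leq4e^2\ell^{-1}n^2(n+1)\,e^{n\eps(T)}t^n$. Since $\deg AB\leq n$ and $4e^2(n+1)\leq45n$, this proves \eqref{root}.

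For the last statement let $d_n=\deg P_n$. From $t^{d_n}\leq\tau_n$ and $t<1$ we get $n-d_n=O(\log n)$. Moreover,
\[
d_n\,\eps(P_n)=\log\tau_n-d_n\log t\leq\log\tau_n-n\log t=O(\log n).\qedhere
\]
\end{proof}

\section{Stability of Nearly Optimal Polynomials}\label{sec stability}

We write $\|\cdot\|_1$ for the $L^1$ norm with respect to the spherical probability measure $d\sigma=\pi^{-1}(1+|z|^2)^{-2}dA$, where $dA$ is area. For $f\in C^2_c(\C)$ let $\|f\|_*=\sup_z(1+|z|^2)^2|\Delta f(z)|$. The Riesz measure of a subharmonic function $u$ is $\nu_u=\Delta u/2\pi$. Hence
\begin{equation}\label{test}
\left|\int f\,d\nu_u-\int f\,d\nu_v\right|\leq\|f\|_*\,\|u-v\|_1
\end{equation}
for subharmonic $u$ and $v$.

\begin{theorem}\label{stability}
There exist constants $\eps_0\in(0,1/4]$ and $C$ that depend only on $K$, and constants $C_Q$ that depend only on $K$ and $Q\in\Irr$, with the following property. Let $0<\eps\leq\eps_0$, let $T_1,T_2\in\Z[x]$ be nonconstant and of excess at most $\eps$, and put
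\begin{equation}\label{common}
N:=\sum_{Q\in\Irr}\min\left(c_Q(T_1),c_Q(T_2)\right)\log|Q| .
\end{equation}
Then the following hold.
\begin{itemize}
\item[a)] $\|u_{T_1}-u_{T_2}\|_1\leq C\eps^{1/4}$.
\item[b)] $|c_Q(T_1)-c_Q(T_2)|\leq C_Q\eps^{1/4}$ for all $Q\in\Irr$. If $Q$ has a zero in $K$, one may take $C_Q=26$.
\item[c)] There is a measure $\rho$ of mass $1-\deg N$ with $0\leq\rho\leq\omega$ and
\[
\left|\int f\,d(\mu_{T_1}-\nu_N-\rho)\right|\leq C\eps^{1/4}\|f\|_*\qquad\forall\,f\in C_c^2(\C).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\eps_0$, $c_0$ and $x_*$ be as in Lemma \ref{forced}. Write $u_{T_i}=N+F_i$. Each $F_i$ is the sum of a nonnegative constant, which comes from the content of $T_i$, and a nonnegative combination of functions $\log|Q|$. No $Q$ occurs in both $F_1$ and $F_2$, and both have degree $\alpha:=1-\deg N$. By \eqref{pairing} and \eqref{resultant},
\begin{equation}\label{coprime}
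\langle F_1,F_2\rangle\geq0 .
\end{equation}
If $\alpha=0$, then $u_{T_1}-u_{T_2}$ is a constant of modulus at most $\eps$, and all claims hold with $\rho=0$. Assume from now on that $\alpha>0$.

\medskip\noindent\emph{Step 1: the envelope.} Put $M:=\log t+\eps$. Lemma \ref{envelope} provides a continuous $m\in\Pot$ of degree $\alpha$ whose measure $\rho:=\nu_m$ satisfies $\rho\leq\omega$. With $S:=\supp\rho$, it also gives
\begin{equation}\label{env}
N+m\leq M+g\ \text{ on }\C,\qquad N+m=M\ \text{ on }S,
\end{equation}
and $w_i:=m-F_i\geq0$ for $i=1,2$. We claim that
\begin{equation}\label{selfpairing}
\langle m,m\rangle\leq2\alpha\eps .
\end{equation}
Let $D\geq1$ be an integer and $0<r\leq1$. Lemma \ref{minkowski}, applied to $v=(D/\alpha)m$, gives a nonzero $B\in\Z[x]$ of degree at most $D$. Using $N\leq N^r$, we see that on $K$ it satisfies
\[
N+\frac\alpha D\log|B|\leq(N+m)^r-\frac{\langle m,m\rangle}{2\alpha}+\frac{\alpha}{D}\log\frac{2D+2}{\sqrt r}.
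\]
The coefficients on the left are rational. The left side therefore equals $L^{-1}\log|T|$ for some integer $L\geq1$ and some nonzero $T\in\Z[x]$ of degree at most $L$. By \eqref{t}, its maximum on $K$ is at least $\log t$. On the right we have $(N+m)^r\leq M+2\sqrt{r/\ell}$ on $K$, by Lemma \ref{basic} e). Letting $D\to\infty$ and then $r\to0$ proves \eqref{selfpairing}.

By Lemma \ref{basic} a) and \eqref{coprime}, we have $\langle F_i,m\rangle\geq\langle F_1,F_2\rangle\geq0$. Hence
\begin{equation}\label{small}
\int w_i\,d\rho=\langle m,m\rangle-\langle F_i,m\rangle\leq2\alpha\eps .
\end{equation}

\medskip\noindent\emph{Step 2: the angular variable.} Fix $i$, write $w=w_i$ and $F=F_i$, and put $\delta:=2\sqrt\eps\leq1$. By \eqref{small} and Markov's inequality,
\begin{equation}\label{markov}
\rho\left(\{w>\delta\}\right)\leq\alpha\delta/2<\alpha .
\end{equation}
Let $\psi(\theta):=\frac{a+b}{2}+\frac\ell2\cos\theta$ for $\theta\in\C$. The functions $m\circ\psi$ and $F\circ\psi$ are subharmonic on $\C$. The Riesz measure $\tilde\rho$ of $m\circ\psi$ is carried by $\R$ and has no atoms. On each interval $[k\pi,(k+1)\pi]$ it is the pull-back of $\rho$. Since $\rho\leq\omega$, we have $d\tilde\rho\leq d\theta/\pi$.

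Consider the set
\[
Z:=\left\{\theta\in\R:\ \psi(\theta)\in S,\ w(\psi(\theta))\leq\delta\right\}.
\]
It is $2\pi$-periodic, it is closed because $w$ is lower semicontinuous, and it is nonempty by \eqref{markov}. Also by \eqref{markov}, an interval of length at most $2\pi$ that misses $Z$ has $\tilde\rho$-measure at most $\delta$. So if $\theta_0\in\R\setminus Z$, then $d:=\dist(\theta_0,Z)$ lies in $(0,\pi]$, and for a suitable choice of sign the functions
\begin{equation}\label{shifted}
\theta\mapsto m(\psi(\theta_0\pm\theta)),\qquad\theta\mapsto F(\psi(\theta_0\pm\theta))
\end{equation}
satisfy the hypotheses of Lemma \ref{edge}.

\medskip\noindent\emph{Step 3: factors with a zero in $K$.} Suppose that $\nu_F$ has an atom at $x_0=\psi(\theta_0)$, where $\theta_0\in\R$. Then $w(x_0)=+\infty$, so $\theta_0\notin Z$. The Riesz measure of $F\circ\psi$ has an atom at $\theta_0$ that is at least as large. Lemma \ref{edge} a) gives
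\[
\nu_F(\{x_0\})\leq18\sqrt\delta\leq26\,\eps^{1/4}.
\]
For any zero $z_0$ of $Q$ we have
\begin{equation}\label{atoms}
|c_Q(T_1)-c_Q(T_2)|=\max_{i}\nu_{F_i}(\{z_0\}).
\end{equation}
This proves b) when $Q$ has a zero in $K$.

\medskip\noindent\emph{Step 4: a global bound on $w$.} By Lemma \ref{forced}, $\nu_N(\{x_*\})\geq c_0$. So $N+m-c_0\log|z-x_*|$ is subharmonic. By \eqref{env} and Lemma \ref{basic} e), it is at most $M+2/\sqrt\ell$ on the circle $|z-x_*|=1$, and hence inside it. It follows that $N+m<M$ on $\D(x_*,r_0)$, where $r_0:=\exp(-2/(c_0\sqrt\ell))$. By \eqref{env}, this disc does not meet $S$.

Choose $\theta_0\in\R$ with $\psi(\theta_0)=x_*$. Choose $\eta>0$, depending only on $K$, such that $\psi$ maps $\D(\theta_0,2\eta)$ into $\D(x_*,r_0/4)$. Then $\dist(\theta_0,Z)\geq2\eta$. Lemma \ref{edge} b), applied to \eqref{shifted}, yields a point $z_1\in\D(x_*,r_0/4)$ with
\[
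w(z_1)\leq18\sqrt\delta\,\log(3\pi/\eta).
\]

The function $w$ is nonnegative, and it is superharmonic off $S$. The disc $\D(z_1,r_0/2)$ misses $S$ and contains $\D':=\D(x_*+ir_0/8,\,r_0/16)$. By the mean value inequality there is a point $z_2\in\D'$ with $w(z_2)\leq64\,w(z_1)$. Map the upper half-plane to the unit disc by $z\mapsto(z-z_2)/(z-\bar z_2)$, and apply the mean value inequality again. This gives
\[
\frac1\pi\int_{\operatorname{Im}z>0}w(z)\,\frac{4(\operatorname{Im}z_2)^2}{|z-\bar z_2|^4}\,dA(z)\leq w(z_2).
\]
The kernel is at least a positive constant times $(1+|z|^2)^{-2}$, uniformly in $z_2\in\D'$. Since $w(\bar z)=w(z)$, we conclude that
\begin{equation}\label{global}
\|w_i\|_1\leq C'\eps^{1/4}\qquad(i=1,2),
\end{equation}
where $C'$ depends only on $K$.

\medskip\noindent\emph{Step 5: conclusion.} Part a) follows from \eqref{global}, because $u_{T_1}-u_{T_2}=w_2-w_1$ almost everywhere. Part c) follows from \eqref{test} and \eqref{global}, because $\mu_{T_1}-\nu_N=\nu_{F_1}$. Finally, let $Q$ have a zero $z_0\notin K$. Fix a nonnegative $f\in C_c^2(\C)$ that vanishes on $K$ and has $f(z_0)=1$. Then
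\[
\nu_{F_i}(\{z_0\})\leq\int f\,d(\nu_{F_i}-\rho)\leq C'\|f\|_*\,\eps^{1/4},
\]
and \eqref{atoms} completes the proof of b).
\end{proof}

\section{Convergence of Zeros and Frequencies}

\begin{theorem}\label{limit}
There exist numbers $c_Q\geq0$, $Q\in\Irr$, and a subharmonic function $u_*$ with Riesz measure $\mu_*$, all depending only on $K$, for which the following hold.
\begin{itemize}
\item[a)] Let $\eps_0$, $C$ and $C_Q$ be as in Theorem \ref{stability}. If $T\in\Z[x]$ is nonconstant and has excess at most $\eps\in(0,\eps_0]$, then
\begin{align*}
\|u_T-u_*\|_1&\leq C\eps^{1/4},\\
\left|\int f\,d\mu_T-\int f\,d\mu_*\right|&\leq C\eps^{1/4}\|f\|_*&&\forall\,f\in C_c^2(\C),\\
|c_Q(T)-c_Q|&\leq C_Q\eps^{1/4}&&\forall\,Q\in\Irr .
\end{align*}
\item[b)] $\mu_*$ is a probability measure, and $\mu_*=\sum_{Q}c_Q\nu_Q+\rho_*$ with $0\leq\rho_*\leq\omega$.
\end{itemize}
In particular, $\mu_{T_j}\to\mu_*$ weakly whenever $\eps(T_j)\to0$.
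\end{theorem}

\begin{proof}
a) We have $\eps(P_n)\to0$. By Theorem \ref{stability}, $(u_{P_n})$ is a Cauchy sequence in $L^1(\sigma)$, and $(c_Q(P_n))$ is a Cauchy sequence for each $Q$. Let $u_*$ and $c_Q$ be their limits. An $L^1_{\rm loc}$ limit of subharmonic functions has a subharmonic representative, which we take for $u_*$. Now apply Theorem \ref{stability} to $T$ and $P_n$, and let $n\to\infty$. This gives the first and third inequalities. The second follows from the first by \eqref{test}.

b) Fatou's lemma shows that $\sum_Qc_Q\deg Q\leq1$. For each large $n$ choose $n'>n$ such that
\[
\sum_{Q\mid P_n}|c_Q(P_{n'})-c_Q|\deg Q\leq\frac1n .
\]
Let $N_n$ and $\rho_n$ be the function \eqref{common} and the measure of Theorem \ref{stability} c) for the pair $T_1=P_n$, $T_2=P_{n'}$. By the choice of $n'$, the measure $\nu_{N_n}$ is within $1/n$ in total variation of
\[
\sum_Q\min(c_Q(P_n),c_Q)\,\nu_Q .
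\]
By dominated convergence, the latter tends to $\sum_Qc_Q\nu_Q$ in total variation. Along a subsequence, the measures $\rho_n\leq\omega$ converge weakly on the compact set $K$ to some $\rho_*\leq\omega$. Each $\nu_{N_n}+\rho_n$ is a probability measure, and so $\sum_Qc_Q\nu_Q+\rho_*$ is one too. By Theorem \ref{stability} c) and part a), it equals $\mu_*$.

The last claim follows from a) and b), because vague convergence of probability measures to a probability measure is weak convergence.
\end{proof}

\begin{corollary}\label{chebyshev}
For every choice of integer Chebyshev polynomials $P_n$ on $K$, the zero distributions $\mu_{P_n}$ converge weakly to $\mu_*$. For each $f\in C_c^2(\C)$ and each $Q\in\Irr$,
\begin{align*}
\sum_{P_n(z)=0}f(z)&=n\int f\,d\mu_*+O\left(n^{3/4}(\log n)^{1/4}\right),\\
k_Q(P_n)&=c_Q\,n+O\left(n^{3/4}(\log n)^{1/4}\right),
\end{align*}
where zeros are counted with multiplicity.
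\end{corollary}

\begin{proof}
Combine Theorems \ref{norms} and \ref{limit}.
\end{proof}

By Lemma \ref{forced}, at least one $c_Q$ is positive on every interval. On $[0,1]$ the substitution $x\mapsto1-x$ preserves the excess, so $\mu_*$ is symmetric about $1/2$ and $c_x=c_{x-1}$. The bounds of \cite{P05} place this common limit in $[0.31,0.34]$.

\section{Appendix: Potential Theory}

We say that a property holds \emph{quasi-everywhere} (q.e.) if it holds off a set of capacity zero. We use Jensen's formula: if $u$ is subharmonic and $u(z)$ is finite, then
\begin{equation}\label{jensen}
u^r(z)-u(z)=\int_0^r\nu_u(\D(z,s))\,\frac{ds}{s}.
\end{equation}
We also use the extended maximum principle \cite[Theorem 3.6.9]{Ra}. It states that a subharmonic function that is bounded above on a domain with non-polar boundary is at most $M$, provided that its upper limit is at most $M$ at quasi-every boundary point.

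\begin{lemma}\label{basic}
Let $u,u',v\in\Pot$ and $r>0$.
\begin{itemize}
\item[a)] The pairing \eqref{pairing} is symmetric, and it is additive and positively homogeneous in each argument. If $u\leq u'$ and $\deg u=\deg u'$, then $\langle u,v\rangle\leq\langle u',v\rangle$.
\item[b)] The function $u^r$ is a continuous element of $\Pot$ with $\deg u^r=\deg u$ and $u^r\geq u$. Moreover $\langle u^r,v\rangle=\langle u,v^r\rangle$ and $\langle u^r,v^r\rangle\geq\langle u,v\rangle$.
\item[c)] If $\deg u=\deg v=1$ and $\langle u,u\rangle$, $\langle v,v\rangle$ are finite, then $2\langle u,v\rangle\geq\langle u,u\rangle+\langle v,v\rangle$.
\item[d)] If $u=\log|a_0\prod_{j=1}^k(z-z_j)|$ with $a_0\neq0$ and distinct $z_j$, then
\[
\langle u^r,u^r\rangle\geq2k\log|a_0|+\sum_{i\neq j}\log|z_i-z_j|+k\log r .
\]
\item[e)] If $\deg u=1$ and $u\leq M$ q.e.\ on $K$, then for all $z\in\C$,
\[
u(z)\leq M+g(z)\leq M+2\sqrt{\dist(z,K)/\ell}.
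\]
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\langle u,v\rangle=\iint\log|z-y|\,d\nu_u(z)\,d\nu_v(y)+h(u)\deg v+h(v)\deg u .
\]
Together with \eqref{pairing}, this gives a). Passing from $u$ to $u^r$ replaces the kernel $\log|z-y|$ by $\log\max(|z-y|,r)$, and b) follows. In c) the constants $h$ cancel. What remains is the nonnegativity of the logarithmic energy of a compactly supported signed measure of total mass zero \cite[Lemma I.1.8]{ST}. In d), expand the pairing and use b) for the terms with $i\neq j$. Each term with $i=j$ equals $\log r$.

The first inequality in e) is the Bernstein--Walsh inequality. It holds off $K$ by the extended maximum principle applied to $u-g$, and then on $K$ by the sub-mean value inequality over discs. The second follows from
\[
1+\frac{g(z)^2}{2}\leq\cosh g(z)=\frac{|z-a|+|z-b|}{\ell}\leq1+\frac{2\dist(z,K)}{\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{envelope}
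Let $N$ be a finite nonnegative combination of functions $\log|Q|$, $Q\in\Irr$, with $\alpha:=1-\deg N>0$. Let $M\in\R$. Then there is a continuous $m\in\Pot$ of degree $\alpha$ such that, with $\rho=\nu_m$ and $S=\supp\rho$, the following hold.
\begin{itemize}
\item[a)] $N+m\leq M+g$ on $\C$, and $N+m=M$ on $S$.
\item[b)] $\rho\leq\omega$.
\item[c)] Every $F\in\Pot$ of degree $\alpha$ with $N+F\leq M$ on $K$ satisfies $F\leq m$ on $\C$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Frostman's theorem with an external field \cite[Theorem I.1.3]{ST}. Let $V:K\to(-\infty,\infty]$ be lower semicontinuous and finite on a set of positive capacity. The theorem provides a probability measure $\mu$ on $K$ of finite energy and a constant $\gamma$ such that $\int\log|x-y|\,d\mu(y)+\gamma$ is at most $V(x)$ q.e.\ on $K$, and at least $V(x)$ everywhere on $\supp\mu$.

Take $V=(M-N)/\alpha$, and let $m$ be $\alpha$ times this potential. Then $N+m\leq M$ q.e.\ on $K$, and $N+m\geq M$ on $S\subset K$. Lemma \ref{basic} e) gives a).

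Let $x\in S$. By a) and \eqref{jensen},
\[
\int_0^r\rho(\D(x,s))\,\frac{ds}s\leq(N+m)^r(x)-M\leq g^r(x)=\int_0^r\omega(\D(x,s))\,\frac{ds}s .
\]
As $r\to0$, the right side is $(2\omega'(x)+o(1))\,r$, uniformly on compact subsets of $(a,b)$. The left side, with $er$ in place of $r$, is at least $\rho(\D(x,r))$. So $\rho(\D(x,r))=O(r)$ locally uniformly, and $\rho$ is absolutely continuous on $(a,b)$. It has no atoms at $a$ or $b$, because its energy is finite. At a Lebesgue point $x\in S$ of the density $\rho'$, the left side is $(2\rho'(x)+o(1))\,r$. Hence $\rho'\leq\omega'$ almost everywhere, which is b).

By b), both $m$ and $g-m$ are potentials of positive measures, up to constants. Both are therefore upper semicontinuous. As $g$ is continuous, so is $m$.

For c), note that $F-m$ is upper semicontinuous and bounded above on $\C$, and subharmonic on the domain $\C\setminus S$. On $S$ the function $N$ is finite and $N+F\leq M=N+m$, so $F-m\leq0$ there. The extended maximum principle gives the claim.
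\end{proof}

The next lemma is the quantitative form of the edge argument of Section \ref{ideas}.

\begin{lemma}\label{edge}
Let $m$ and $F$ be subharmonic on $\C$, with $m$ continuous and $w:=m-F\geq0$. Suppose that the Riesz measure $\rho$ of $m$ is carried by $\R$ and is dominated by Lebesgue measure. Let $0<d\leq\pi$ and $0<\delta\leq1$, and assume that
\[
w(d)\leq\delta,\qquad\rho\left((-d,d)\right)\leq\delta .
\]
Then the following hold.
\begin{itemize}
\item[a)] $\nu_F(\{0\})\leq18\sqrt\delta$.
\item[b)] $\min_{|z|=\eta}w(z)\leq18\sqrt\delta\,\log(3d/\eta)$ whenever $0<\eta\leq d/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta(z)=\sqrt{d-z}$ be the branch with positive real part on $\C\setminus[d,\infty)$. For real $y<d$, the Green function of this slit plane with pole $y$ is
\[
G_y(z)=\log\left|\frac{\zeta(z)+\zeta(y)}{\zeta(z)-\zeta(y)}\right| .
\]
Let $\kappa\leq1$ be the smaller of $\sqrt{r/(d-y)}$ and its reciprocal. For $z=d-re^{i\vartheta}$ with $|\vartheta|<\pi$, we have
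\[
G_y(z)=2\sum_{k\text{ odd}}\frac{\kappa^k}{k}\cos\frac{k\vartheta}{2}.
\]
So the mean of $G_y$ over the circle $|z-d|=r$ equals
\[
\Phi(\kappa):=\frac4\pi\int_0^\kappa\frac{\arctan s}{s}\,ds .
\]
On $(0,1]$ we have $1\leq\Phi'\leq4/\pi$, and in particular $\Phi\leq2$.

Consider the slit disc $\Omega:=\D(d,2d)\setminus[d,3d)$, which meets the real line in $(-d,d)$. Its Green function with pole $0$ is $G:=G_0-G_{-3d}$. Indeed, $\zeta(0)\zeta(-3d)=2d$, which makes $G$ vanish on the circle $|\zeta|^2=2d$. For $r\leq d/2$, the mean of $G$ over $|z-d|=r$ is
\begin{equation}\label{lowermean}
\Phi\left(\sqrt{r/d}\right)-\Phi\left(\tfrac12\sqrt{r/d}\right)\geq\tfrac12\sqrt{r/d}.
\end{equation}

Now put
\[
W:=w+\int_{(-d,d)}G_y\,d\rho(y).
\]
In $\Omega$ the integral cancels the Riesz measure of $m$. So $W$ is nonnegative and superharmonic in $\Omega$, with $-\Delta W=2\pi\nu_F$ there. By \eqref{jensen} we have $m^r(d)\leq m(d)+2r$, while $F^r(d)\geq F(d)$. Take $r:=\min(\delta,d/2)$. The mean of $W$ over $|z-d|=r$ is then at most
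\begin{equation}\label{uppermean}
w(d)+2r+2\rho\left((-d,d)\right)\leq5\delta .
\end{equation}

Suppose that $W\geq\lambda G$ almost everywhere on this circle, for some $\lambda\geq0$. Then \eqref{lowermean} and \eqref{uppermean} give $\lambda\leq10\,\delta\sqrt{d/r}$. This is at most $10\sqrt{\pi\delta}$ if $r=\delta$, and at most $10\sqrt2\,\delta$ if $r=d/2$. In both cases $\lambda\leq18\sqrt\delta$.

For a), the Riesz decomposition of $W$ in $\Omega$ shows that we may take $\lambda=\nu_F(\{0\})$. For b), the inclusion $\Omega\subset\D(0,3d)$ implies that $G\leq\log(3d/\eta)$ on $|z|=\eta$. The minimum principle in $\Omega\cap\{|z|>\eta\}$ then shows that we may take $\lambda=\min_{|z|=\eta}w/\log(3d/\eta)$.
\end{proof}

\section{Appendix: Integer Polynomials}

\begin{lemma}\label{minkowski}
Let $v\in\Pot$ have integer degree $D\geq1$, let $\langle v,v\rangle$ be finite, and let $0<r\leq1$. Then there is a nonzero $B\in\Z[x]$ of degree at most $D$ such that
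\[
\log|B|\leq v^r-\frac{\langle v,v\rangle}{2D}+\log\frac{2D+2}{\sqrt r}\qquad\text{on }K .
\]
\end{lemma}

\begin{proof}
Choose $x_0,\dots,x_D\in K$ so as to maximize
\[
V:=\prod_{i<j}|x_i-x_j|\,\prod_ie^{-v^r(x_i)} .
\]
The $D+1$ numbers $B(x_i)e^{-v^r(x_i)}$ are linear forms in the coefficients of $B$, with determinant $\pm V\neq0$. By Minkowski's theorem on linear forms, there is a nonzero $B\in\Z[x]$ of degree at most $D$ for which all of them have modulus at most $V^{1/(D+1)}$.

Let $l_i$ be the Lagrange basis polynomials for these nodes. For $x\in K$, the number $|l_i(x)|e^{v^r(x_i)-v^r(x)}$ is the factor by which $V$ changes when $x_i$ is replaced by $x$. It is thus at most $1$, and interpolation gives
\begin{equation}\label{lagrange}
|B|\,e^{-v^r}\leq(D+1)\,V^{1/(D+1)}\qquad\text{on }K .
\end{equation}

It remains to bound $V$. Put $X(z)=\sum_i\log|z-x_i|$ and $\Lambda=\sum_{i<j}\log|x_i-x_j|$. Apply Lemma \ref{basic} c) to $X^r/(D+1)$ and $v/D$. With parts b) and d) of that lemma, we obtain
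\begin{align*}
\sum_iv^r(x_i)=\langle v,X^r\rangle&\geq\frac{D}{2(D+1)}\langle X^r,X^r\rangle+\frac{D+1}{2D}\langle v,v\rangle\\
&\geq\frac{D}{D+1}\Lambda+\frac D2\log r+\frac{D+1}{2D}\langle v,v\rangle .
\end{align*}
Since $\ell<4$, we have $\Lambda\leq D(D+1)\log2$. Therefore
\[
\frac{\log V}{D+1}=\frac{\Lambda-\sum_iv^r(x_i)}{D+1}\leq\log2+\frac12\log\frac1r-\frac{\langle v,v\rangle}{2D},
\]
and the claim follows from \eqref{lagrange}.
\end{proof}

\begin{lemma}\label{forced}
There exist a rational point $x_*\in K$ and constants $c_0>0$ and $\eps_0\in(0,1/4]$ such that every nonconstant $T\in\Z[x]$ with $\eps(T)\leq\eps_0$ vanishes at $x_*$ to order at least $c_0\deg T$.
\end{lemma}

\begin{proof}
We first find a fraction $x_*=p/q\in K$ in lowest terms with $qt<1$. If $K$ contains an integer, that integer will do, since $t<1$.

Otherwise $K$ lies strictly between two consecutive integers. Starting from these, repeatedly replace one of the two enclosing fractions by their mediant, for as long as the mediant lies outside $K$. The lengths of the enclosing intervals tend to zero, so the process stops. We obtain fractions $p_1/q_1<a$ and $p_2/q_2>b$ with $p_2q_1-p_1q_2=1$ whose mediant $p/q$ lies in $K$. Here $p=p_1+p_2$ and $q=q_1+q_2$.

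The polynomials $L_1=q_1x-p_1$ and $L_2=p_2-q_2x$ are positive on $K$. They satisfy $q_2L_1+q_1L_2=1$ and $L_1-L_2=qx-p$. By the inequality of arithmetic and geometric means, $H:=L_1^{q_2}L_2^{q_1}$ is at most $q^{-q}$ on $K$, with equality only at $p/q$. For large $j$, the polynomial $(qx-p)H^j$, of degree $jq+1$, therefore has norm less than $q^{-(jq+1)}$. By \eqref{t}, $t<1/q$.

Now choose $r\in(0,1)$ and $\eps_0\in(0,1/4]$ so small that
\[
\lambda:=qt\exp\left(\eps_0+2\sqrt{r/\ell}\right)<1 .
\]
Let $T$ have degree $n$ and excess at most $\eps_0$. Write $T=(qx-p)^kR$ with $R\in\Z[x]$ and $R(x_*)\neq0$. Then $|R(x_*)|\geq q^{-n}$. By Lemma \ref{basic} e), we have $|R|\leq r^{-k}(\lambda/q)^n$ on the circle $|z-x_*|=r$. The maximum principle gives $1\leq r^{-k}\lambda^n$. Hence $k\geq c_0n$ with $c_0=\log\lambda/\log r$.
\end{proof}

\end{document}
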